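# Half-spectral flow equals the mod 2 index: a proof by counting small singular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Haj Saeedi Sadegh proved that the half-spectral flow of a time-reversal symmetric path $A(t)$ equals $\dim\ker(\partial_t+A)$ modulo 2. From this they deduced an index formula for families of Toeplitz operators. We give a short, direct proof of both results. We shift $A$ by a step function $\lambda$ that avoids its spectrum. One integration by parts and explicit exponentials then count the small singular values of $h\partial_t+A-\lambda$. Kramers degeneracy turns this count into the parity of the kernel.

## 1. The theorem and its earlier proofs

Let $W\subset H$ be complex Hilbert spaces, with $W$ dense and $\|x\|\le\|x\|_W$. Let $\alpha$ be an antiunitary operator on $H$ with $\alpha^2=-1$ and $\alpha W=W$. We treat two cases together:

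- $X=\mathbb R$, $\bar X=[-\infty,\infty]$, $\ell=\infty$;
- $X=\bar X=S^1=\mathbb R/2\pi\mathbb Z$, $\ell=\pi$.

A *symmetric path* is a norm-continuous map $A:\bar X\to B(W,H)$ whose values are self-adjoint Fredholm operators in $H$ with domain $W$, and which satisfies
$$A(-t)=\alpha A(t)\alpha^{-1}.$$
On the line we also require $A(\pm\infty)$ to be invertible. Put
$$\mathcal H=L^2(X,H),\qquad \mathcal W=L^2(X,W)\cap H^1(X,H),\qquad (\tau\xi)(t)=\alpha\xi(-t).$$
A closed, densely defined operator $L$ in $\mathcal H$ is *odd symmetric* if $\tau L\tau^{-1}=L^*$. If it is also Fredholm, set $\operatorname{ind}_\tau L=\dim\ker L \bmod 2$.

A $C^1$ path is *regular* if, for every $p$, the form $\langle\dot A(p)\,\cdot,\cdot\rangle$ is nondegenerate on $\ker A(p)$. The *half-spectral flow* of a regular symmetric path is
$$\operatorname{sf}_\tau A=\tfrac12\dim\ker A(0)+\sum_{0<p<\ell}\dim\ker A(p)+\tfrac12\dim\ker A(\ell)\pmod 2. \tag{1}$$
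It is extended to other symmetric paths by homotopy. (In [BS], formula (1) is written for isolated crossings. Tangencies must be excluded, since an eigenvalue that only touches zero can be pushed off it.)

**Theorem 1** ([BS, §4 and §6]). *Suppose that $W\hookrightarrow H$ is compact. For every symmetric path on $\mathbb R$ or $S^1$, the operator $\partial_t+A$ with domain $\mathcal W$ is odd symmetric and Fredholm, and*
$$\operatorname{ind}_\tau(\partial_t+A)=\operatorname{sf}_\tau A .$$

The Toeplitz formula of [BS] is Theorem 2 in §5.

### Earlier proofs

On the line, [BS] characterizes $\operatorname{sf}_\tau$ by four axioms and checks them for the index. The characterization rests on a mod 2 version of the uniqueness theorem of Robbin and Salamon [RS]. The stability and normalization of the index are imported from [BS2]. The circle needs a second argument, which passes to Atiyah–Patodi–Singer (APS) boundary conditions and deforms them to periodic ones.

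Two other approaches are related. For Dirac-type operators on closed manifolds, Braverman, Haj Saeedi Sadegh and Yan [BSY] use elliptic boundary theory to reduce $\operatorname{ind}_\tau$ to an integer APS index on half of the manifold. Robbin–Salamon theorems in real $K$-theory are proved in [BCLR] and, for Hilbert $C^*$-modules, in [BCDR]. These concern symmetries of each operator in the path, and [BS, §4] notes that relating them to a symmetry reversing $t$ takes further work.

### What is new

The contribution of this paper is the proof. A single count, Proposition 6, gives the theorem on the line, the theorem on the circle, and the Toeplitz formula. It uses no axiomatic characterization, boundary value problem or $K$-theory. It also uses no index theorem, not even the classical "index equals spectral flow", and no result of [BS] or [BS2].

Three ideas are borrowed:

- Describing spectral flow by locally constant levels is due to Phillips [P].
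- The pairing of nonzero singular values underlies the mod 2 index of Atiyah–Singer [AS] and Schulz-Baldes [SB].
- Localizing small eigenvalues is Witten's method [W], which Zhang [Z] applied to a mod 2 index.

We use textbook spectral and Fredholm theory, including the following two facts.

**(K)** A finite-dimensional complex space with an antilinear map $J$ satisfying $J^2=-\mu<0$ has even dimension $m$. Indeed, if $Jx=Z\bar x$, then $|\det Z|^2=(-\mu)^m$.

**(F)** Let $L$ be a bounded operator between Hilbert spaces. Suppose that $\|x\|\le C(\|Lx\|+\|Kx\|)$ on a closed subspace of finite codimension, with $K$ compact. Then $L$ has finite-dimensional kernel and closed range. For a self-adjoint or odd symmetric operator, this implies that it is Fredholm.

## 2. Half-spectral flow as a finite count

A *staircase* for a symmetric path $A$ is an even real step function $\lambda$ on $X$, with finitely many jumps and zero near $\pm\infty$, such that for all $t\in\bar X$:

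1. $A(t)-\lambda(t-)$ and $A(t)-\lambda(t+)$ are invertible;
2. $A(t)-a$ is Fredholm whenever $|a|\le\sup|\lambda|$.

Staircases exist with $\sup|\lambda|$ arbitrarily small. Condition 2 holds for all small $\lambda$, because $\bar X$ is compact and the Fredholm operators form an open set. For condition 1, near each $p\in[0,\ell]$ some arbitrarily small constant avoids the spectrum of $A(t)$, and near $\infty$ we take the constant $0$. Subdivide $[0,\ell]$ accordingly and extend evenly.

Let $N_t(a,b)$ be the number of eigenvalues of $A(t)$ between $a$ and $b$, in either order, counted with multiplicity. Define
$$n(A,\lambda)=\sum_{0<p<\ell}N_p\big(\lambda(p-),\lambda(p+)\big).$$

**Lemma 1.** *The parity of $n(A,\lambda)$ is independent of $\lambda$, is locally constant in $A$, and is given by (1) for regular paths. Hence it equals $\operatorname{sf}_\tau A$.*

*Proof.* For two staircases, put $m(t)=N_t(\lambda(t),\lambda'(t))$. By continuity of Riesz projections, $m$ is locally constant away from the jumps. At a jump $p$,
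$$m(p+)-m(p-)\equiv N_p(\lambda(p-),\lambda(p+))+N_p(\lambda'(p-),\lambda'(p+))\pmod 2 .$$
An even step function does not jump at $0$ or $\ell$, so $n(A,\lambda)+n(A,\lambda')\equiv m(\ell)-m(0)$. Now $m(\infty)=0$. Also $m(0)$, and on the circle $m(\pi)$, are even by (K), since $\alpha$ commutes with $A$ at these points. This proves independence of $\lambda$.

A staircase for $A$ is a staircase for every uniformly close symmetric path, with the same count. This proves local constancy.

Finally, let $A$ be regular and $\ker A(p)\ne0$. By first-order perturbation theory [Ka, II.5], the eigenvalues of $A(t)$ near zero are $\gamma_j(t-p)+o(|t-p|)$. Here the $\gamma_j\neq0$ are the eigenvalues of the form $\langle\dot A(p)\cdot,\cdot\rangle$ on $\ker A(p)$. In particular, there are finitely many such crossings $p$.

Choose a small $\varepsilon>0$ and then a small $\delta>0$. Let $\lambda=\varepsilon$ within distance $\delta$ of a crossing and $\lambda=0$ elsewhere. The jumps at $p+\delta$ and $p-\delta$ count the positive and the negative $\gamma_j$ respectively, for a total of $\dim\ker A(p)$. If $p$ is $0$ or $\ell$, the two counts are equal by symmetry, and only one of the two jumps lies in $(0,\ell)$. This gives (1). ∎

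## 3. Small singular values determine the parity

**Lemma 2.** *Let $L$ be odd symmetric and $0\le a<b$. Suppose that $\operatorname{dom}L$ has*

- *a subspace $V$ of dimension $n$ on which $\|L\xi\|\le a\|\xi\|$, and*
- *a subspace $\mathcal V$ of codimension at most $n$ on which $\|L\xi\|\ge b\|\xi\|$.*

*Then $\dim\ker L\equiv n\pmod 2$.*

*Proof.* Choose $a<r<b$, and let $E$ be the spectral projection of $L^*L$ for $[0,r^2]$. Then $V\cap\ker E=0$ and $\mathcal V\cap\operatorname{ran}E=0$, so $E$ has rank $n$.

The antilinear operator $J=\tau L$ satisfies $J^2=-L^*L$, so it preserves each eigenspace of $L^*L$. By (K), every positive eigenvalue of $L^*L$ in $\operatorname{ran}E$ has even multiplicity. What remains of $\operatorname{ran}E$ is $\ker L$. ∎

**Corollary 3.** *The index $\operatorname{ind}_\tau$ is locally constant on odd symmetric Fredholm operators with domain $\mathcal W$, in the norm of $B(\mathcal W,\mathcal H)$.*

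*Proof.* Given such an $L$, take $V=\ker L$ and $\mathcal V=\mathcal W\cap V^\perp$. On $\mathcal V$, the operator $L$ is bounded below in the $\mathcal W$-norm. So Lemma 2 applies, with these same subspaces, to every nearby odd symmetric operator. ∎

## 4. The count

Let $A$ be any symmetric path. Compactness of $W\hookrightarrow H$ is not used until the end of this section. For $h>0$ and $\xi\in\mathcal W$, put
$$D_h=h\partial_t+A,\qquad \|\xi\|_h=\|h\dot\xi\|+\|\xi\|_{L^2(X,W)} .$$

If $S\in B(W,H)$ is self-adjoint and invertible, then $\|(ihk+S)x\|^2=h^2k^2\|x\|^2+\|Sx\|^2$ for real $k$. By Fourier transform or Fourier series, $\pm h\partial_t+S:\mathcal W\to\mathcal H$ are therefore isomorphisms, and
$$\|\xi\|_h\le C_S\|(\pm h\partial_t+S)\xi\|,\qquad C_S\text{ independent of }h. \tag{2}$$

Cutoff functions will be real, smooth and constant near $\pm\infty$, with supports taken in $\bar X$. Every open cover of $\bar X$ has a finite subordinate partition of unity of this kind.

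We first check the domain of the adjoint.

**Lemma 4.** *The operator $D_h$ with domain $\mathcal W$ is odd symmetric.*

*Proof.* Fix $p\in\bar X$ and a real number $a$ with $S=A(p)-a$ invertible. Let $\tilde A=A-a$ on a neighbourhood $U$ of $p$, and $\tilde A=S$ elsewhere. If $U$ is small, (2) and a Neumann series show that $R_\pm=\pm h\partial_t+\tilde A:\mathcal W\to\mathcal H$ are isomorphisms. They are formally adjoint and both onto, so $R_+^*=R_-$.

Let $\eta\in\operatorname{dom}D_h^*$, and let $\chi$ be a cutoff supported in $U$. Then
$$\langle R_+\xi,\chi\eta\rangle=\langle D_h(\chi\xi)-(h\dot\chi+a\chi)\xi,\eta\rangle$$
is bounded by a multiple of $\|\xi\|$. Hence $\chi\eta\in\operatorname{dom}R_+^*=\mathcal W$, and a partition of unity gives $\eta\in\mathcal W$. Thus $D_h^*=-h\partial_t+A=\tau D_h\tau^{-1}$, with domain $\mathcal W$. In particular $D_h$ is closed. ∎

Fix a staircase $\lambda$ and put $n=n(A,\lambda)$. Since $\lambda$ is bounded, real and even, $D_h-s\lambda$ is odd symmetric for every real $s$. Write
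$$L_h=D_h-\lambda .$$

If $\lambda$ jumps down at $p\in X$, let $P_p$ be the spectral projection of $A(p)$ for the interval $(\lambda(p+),\lambda(p-))$. Otherwise let $P_p=0$. An upward jump at $p$ corresponds to a downward jump at $-p$ across the same eigenvalues. Therefore
$$\sum_{p\in X}\operatorname{rank}P_p=n. \tag{3}$$
Evaluation at a point is a bounded map $\mathcal W\to H$. So
$$\mathcal V=\{\xi\in\mathcal W:\ P_p\,\xi(p)=0\text{ for all }p\in X\}$$
is closed and has codimension at most $n$. It is preserved by multiplication by cutoffs.

**Lemma 5.** *There are a constant $C$ and a compact set $I\subset X$ such that*
$$\|\xi\|_h\le C\big(\|L_h\xi\|+h\|\xi\|_{L^2(I,H)}\big)\qquad\text{for all }h>0,\ \xi\in\mathcal V. \tag{4}$$

*Proof.* Fix $p\in\bar X$ and a small interval $U$ around $p$ in which $\lambda$ has no jump, except possibly at $p$. On $U$, put
$$B(t)=A(p)-\lambda(t),\qquad G(t)=\operatorname{sign}B(t).$$
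Both are constant on each side of $p$. Moreover $G$ is self-adjoint and unitary, $GB=|B|\ge\kappa$ for some $\kappa>0$, and
$$G(p+)-G(p-)\le 2P_p .$$
Indeed, equality holds at a downward jump, and otherwise the left side is nonpositive.

Let $\xi\in\mathcal V$ be supported in $U$. Integrating by parts on each side of $p$ gives
$$\operatorname{Re}\langle h\dot\xi+B\xi,\,G\xi\rangle=\langle|B|\xi,\xi\rangle-\frac h2\big\langle(G(p+)-G(p-))\xi(p),\xi(p)\big\rangle_H\ \ge\ \kappa\|\xi\|^2 .$$
(For $p=\pm\infty$ there is no boundary term.) Hence $\kappa\|\xi\|\le\|h\dot\xi+B\xi\|$.

Let $S$ be one of the values of $B$. Then $B-S$ is a bounded scalar function, so the last inequality and (2) give
$$\|\xi\|_h\le C_p\|h\dot\xi+B\xi\| ,$$
with $C_p$ independent of $h$. Shrink $U$ so that $\|A(t)-A(p)\|_{W\to H}\le 1/(2C_p)$ on $U$. Then $\|\xi\|_h\le2C_p\|L_h\xi\|$ for every $\xi\in\mathcal V$ supported in $U$.

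Take a finite partition of unity $(\chi_j)$ subordinate to these neighbourhoods. For general $\xi\in\mathcal V$, apply the last inequality to each $\chi_j\xi$ and sum. Since $L_h(\chi_j\xi)=\chi_jL_h\xi+h\dot\chi_j\xi$ and each $\dot\chi_j$ has compact support in $X$, we obtain (4). ∎

**Proposition 6.** *For every symmetric path $A$, every staircase $\lambda$, and all sufficiently small $h>0$,*
$$\dim\ker(h\partial_t+A-\lambda)\equiv\operatorname{sf}_\tau A\pmod 2 .$$

*Proof.* For $h\le 1/(2C)$, inequality (4) gives $\|L_h\xi\|\ge\|\xi\|/(2C)$ on $\mathcal V$. By Lemmas 1 and 2, it remains to find an $n$-dimensional subspace on which $L_h$ is small.

For each downward jump $p$, choose an orthonormal basis of $\operatorname{ran}P_p$ consisting of eigenvectors of $A(p)$. Let $e$ be one of them, with eigenvalue $\mu$. Since $\lambda(p+)<\mu<\lambda(p-)$, the continuous function
$$u(r)=\exp\big((\lambda(p\pm)-\mu)\,r\big)\qquad(\pm r\ge0)$$
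decays exponentially at both ends. Take a bump function $\chi$ with $\chi(0)=1$, whose support is so small that its translates to distinct jumps are disjoint. Define $\xi_{p,e}\in\mathcal W$ by
$$\xi_{p,e}(p+y)=h^{-1/2}\,\chi(y)\,u(y/h)\,e .$$
By (3) there are $n$ such functions, and they are mutually orthogonal. Direct differentiation gives
$$(L_h\xi_{p,e})(p+y)=h^{-1/2}u(y/h)\Big[h\dot\chi(y)+\chi(y)\big(A(p+y)-A(p)\big)\Big]e .$$
Substitute $y=hr$ and use dominated convergence. As $h\to0$,
$$\|\xi_{p,e}\|\to\|u\|_{L^2}>0,\qquad \|L_h\xi_{p,e}\|\to0 .$$
So the norm of $L_h$ on the span $V$ of these functions tends to zero, and Lemma 2 applies. ∎

**Proof of Theorem 1.** Enlarge $I$ to an interval, or the whole circle, containing the support of $\lambda$. The restriction map $\mathcal W\to L^2(I,H)$ is compact. Indeed, since $W\hookrightarrow H$ is compact, there are finite-rank projections $F$ in $H$ with $\|1-F\|_{W\to H}$ arbitrarily small, and each map $\xi\mapsto F\xi|_I$ is compact by Arzelà–Ascoli.

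By (4), for $h,s\in[0,1]$ with $h>0$,
$$\|\xi\|_h\le C'\big(\|(D_h-s\lambda)\xi\|+\|\xi\|_{L^2(I,H)}\big)\qquad(\xi\in\mathcal V).$$
By Lemma 4 and (F), all the operators $D_h-s\lambda$ are odd symmetric and Fredholm. By Corollary 3 they have the same $\operatorname{ind}_\tau$. At $(h,s)=(1,0)$ this is $\operatorname{ind}_\tau(\partial_t+A)$. At $s=1$ and small $h$ it is $\operatorname{sf}_\tau A$, by Proposition 6. ∎

## 5. The Toeplitz formula

Let $M$ be a complete Riemannian manifold and $E=E^+\oplus E^-$ a graded Dirac bundle, with grading operator $\Gamma$. Let $D_M$ be the self-adjoint Dirac operator in $H=L^2(M,E\otimes\mathbb C^k)$, and let $W$ be its domain with the graph norm. Assume that $0$ is isolated in the spectrum of $D_M$. Let $\Pi$ be the orthogonal projection onto $\ker D_M$.

Let $f=(f_t)$ be a smooth function on $S^1\times M$ with values in Hermitian $k\times k$ matrices, with $f$ and $\partial_tf$ bounded. For each $t$, assume that $df_t$ vanishes at infinity, and that $f_t^{-1}$ exists and is bounded outside a compact set. The Toeplitz operators $T_t=\Pi f_t\Pi$ on $\ker D_M$ split under the grading as $T_t^+\oplus T_t^-$.

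Let $\alpha$ be an antiunitary operator with $\alpha^2=-1$ that commutes with $D_M$ and $\Gamma$ and satisfies $\alpha f_t\alpha^{-1}=f_{-t}$. (In [BS, §7] the symmetry is said to have odd degree. It must preserve the grading for $T^+$ and $T^-$ to be symmetric paths, and it does so in the applications in [BS, §§8–9].)

Put $\mathscr D=i\Gamma\partial_t+D_M$ on $S^1\times M$. As in [BS], take $c>0$ satisfying the Callias condition: for some $d>0$ and some compact $K\subset S^1\times M$,
$$c^2f^2\pm ic[\mathscr D,f]\ge d\qquad\text{outside }K. \tag{5}$$

**Theorem 2** ([BS, §7]). *Under these assumptions,*
$$\operatorname{ind}_\tau(\mathscr D+icf)=\operatorname{sf}_\tau T^+-\operatorname{sf}_\tau T^- .$$

We use two standard facts about Dirac operators on complete manifolds. Compactly supported smooth sections form a core [LM, II.5]. Restriction to a compact set is a compact map from the domain to $L^2$, by the local elliptic estimate and Rellich's lemma.

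*Proof.* The Callias operator is itself of the form studied above:
$$\mathscr D+icf=i\Gamma(\partial_t+A),\qquad A(t)=-i\Gamma D_M+c\Gamma f_t .$$
Each $A(t)$ is self-adjoint on $W$. The antiunitary operator $\Gamma\alpha$ has square $-1$ and conjugates $A(t)$ to $A(-t)$. We apply §§2–4 with $\Gamma\alpha$ in place of $\alpha$.

*Step 1: $A$ is a symmetric path, and $\operatorname{sf}_\tau A=\operatorname{sf}_\tau T^++\operatorname{sf}_\tau T^-$.* This is the usual compression argument [GH, B]; see [vdD] for the integer-valued version.

Fix $t$ and put $F_v=-i\Gamma D_M+v\Gamma f_t$ for $v\ge0$. For $x\in W$,
$$\|F_vx\|^2=\|D_Mx\|^2+\big\langle(v^2f_t^2+iv[D_M,f_t])x,x\big\rangle .$$
The bundle map $[D_M,f_t]$ vanishes at infinity. So for $v>0$ the potential is uniformly positive outside a compact set, and $F_v$ is Fredholm by (F).

Integrating over a small circle around $0$ gives
$$[\Pi,f_t]=\frac1{2\pi i}\oint(z-D_M)^{-1}[D_M,f_t](z-D_M)^{-1}\,dz .$$
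The integrand is compact by Rellich's lemma. With $Q=1-\Pi$, it follows that $F_v$ equals $v\Gamma T_t\oplus QF_vQ$ modulo compact operators. Hence $T_t$ is Fredholm, and so is $QF_vQ$ on $QH$ for $v>0$. For $v=0$ the latter operator is invertible, because $0$ is isolated in the spectrum of $D_M$.

Now consider
$$A_s(t)=-i\Gamma D_M+c\Gamma\big(sf_t+(1-s)\Pi f_t\Pi\big),\qquad 0\le s\le1 .$$
Modulo compact operators this is $c\Gamma T_t\oplus QF_{sc}Q$, so it is Fredholm. Thus $A_s$ is a homotopy of symmetric paths from $A_1=A$ to
$$A_0=cT^+\oplus(-cT^-)\oplus QF_0Q .$$
The last summand is constant and invertible. For a small staircase $\lambda$ for $A_0$, we therefore have
$$n(A_0,\lambda)=n(T^+,\lambda/c)+n(T^-,-\lambda/c).$$
Lemma 1 completes Step 1.

*Step 2: $\dim\ker(\partial_t+A)\equiv\operatorname{sf}_\tau A$.* For real $h$, put
$$\mathscr D_h=ih\Gamma\partial_t+D_M,\qquad \Phi_h=c^2f^2+ic[\mathscr D_h,f].$$
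Since $\Gamma\mathscr D_{-1}\Gamma=-\mathscr D$, condition (5) says that $\Phi_1\ge d$ and $\Phi_{-1}\ge d$ outside $K$. As $\Phi_h$ is affine in $h$, we get $\Phi_h\ge d$ there for $0<h\le1$.

For such $h$ we have $i\Gamma D_h=\mathscr D_h+icf$. For compactly supported smooth $\xi$, and by density for all $\xi\in\mathcal W$, it follows that
$$\|D_h\xi\|^2=\|h\dot\xi\|^2+\|D_M\xi\|^2+\langle\Phi_h\xi,\xi\rangle .$$
Hence
$$\big(\|h\dot\xi\|^2+\|D_M\xi\|^2+d\|\xi\|^2\big)^{1/2}\le\|D_h\xi\|+C\|\xi\|_{L^2(K)} .$$

Choose a staircase $\lambda$ for $A$ with $\sup|\lambda|\le\sqrt d/2$. For $0\le s\le1$, the same inequality then holds with $D_h-s\lambda$ in place of $D_h$, after doubling the right side. By Lemma 4 and (F), all these operators are odd symmetric and Fredholm. Corollary 3 and Proposition 6 give $\dim\ker D_1\equiv\operatorname{sf}_\tau A$.

Finally, $\ker(\mathscr D+icf)=\ker D_1$, and signs do not matter modulo 2. ∎

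The proof in [BS, §10] applies Theorem 1 to the bounded families $T^\pm$. Its compactness hypothesis fails whenever these act on an infinite-dimensional space. The proof above avoids that step, because Proposition 6 needs no compactness.
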